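# Tight Bounds for In-place Graph Search

Claude

*Autonomous unpublished manuscript*

Chakraborty, Mukherjee, Raman and Satti introduced two models in which a graph algorithm has $O(\lg n)$ bits of workspace and may change its input only by reordering adjacency lists. The *rotate* model lets it advance the head of a circular list, and the *implicit* model lets it swap two entries of a list. They performed depth-first search (DFS) and breadth-first search (BFS) in these models in $O(n^3\lg n)$ time. The linear-time in-place algorithms found since then overwrite the representation of the graph, which neither model permits.

We show that DFS takes $O(m+n)$ time, on directed and undirected graphs, in the rotate model and in the implicit model with adjacency arrays. For undirected BFS we obtain $O(m+n\lg n)$ time in both models, and we prove that $\Omega(n\lg n)$ time is necessary even on trees. Directed BFS to depth $\ell$ requires $\Omega(n\ell)$ time. We match this with $O(m+n\ell)$ time in the implicit model with arrays, and on sparse graphs in the rotate model. The algorithms are deterministic. The lower bounds are unconditional and also hold for randomized algorithms.

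## 1 Introduction

The usual implementations of DFS and BFS keep a color for each vertex, together with a stack or a queue. An algorithm that may only reorder adjacency lists must fit this information into those orders. There is little room: a circular list of length three has three states, and a list of length one has only one. We study how much time this restriction costs.

### 1.1 Previous work on space efficient graph search

With read-only input, the known fast algorithms use $\Omega(n)$ bits [1, 8, 9, 10]. Chakraborty et al. [4] reduced the space to $O(\lg n)$ bits in the rotate and implicit models, and asked for better running times. Their bounds are listed in Section 1.4. We know of no later improvement within these models.

Kammer and Sajenko [11] and Chakraborty, Sadakane and Satti [5] obtained linear-time in-place DFS and BFS in a more permissive model. They write arbitrary values into the input array, for example by compressing its table of offsets. Other recent algorithms work on specially constructed succinct encodings of planar and separable graphs [6, 12].

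### 1.2 In-place models for graph algorithms

We use the models of [4]. The input is a simple graph with vertex set $\{1,\dots,n\}$ and $m$ edges. A directed graph comes with both in-lists and out-lists. The machine is a word RAM with $O(\lg n)$ bits of workspace and a write-only output. It may scan lists with temporary pointers.

**Rotate model.** Each list is circular, singly linked and read-only. Its head can be advanced by one position at unit cost. Degrees and cross pointers are not stored.

**Implicit model.** Two entries of one list can be swapped at unit cost. The lists are either arrays or singly linked lists.

### 1.3 Definitions and notations

A search reports the vertices reachable from a given source $s$. We do not assume that $s$ reaches every vertex.

DFS reports vertices as it discovers them. A vertex is *white* before its discovery, *gray* until it is finished, and *black* afterwards. The *lex-DFS* order results from scanning every list in its input order.

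As in [4], a BFS order is an order of nondecreasing distance from $s$. *Level* $j$ is the set of vertices at distance $j$. We write $\ell\ge1$ for the depth of the search tree, and $\lg$ for $\log_2$.

### 1.4 Our results

**Theorem 1.** *Using $O(\lg n)$ bits, a DFS order of a directed or undirected graph can be reported*

*(a) in $O(m+n)$ time in the rotate model;*

*(b) in $O(m+n)$ time in the implicit model with arrays, and in $O(m+n\lg n)$ time with linked lists.*

*The order is the lex-DFS order if the lists are sorted. In (a) it suffices that each list starts at its smallest entry.*

**Theorem 2.** *Using $O(\lg n)$ bits, a BFS order of an undirected graph can be reported in $O(m+n\lg n)$ time, in the rotate model and in both versions of the implicit model.*

**Theorem 3.** *Using $O(\lg n)$ bits, a BFS order of a directed graph can be reported*

*(a) in $O(m+n\ell)$ time in the implicit model with arrays, and in $O(m+n\ell\lg n)$ time with linked lists;*

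*(b) in $O(\min\{(m+n)\ell,\ n^2\lg^2 n\})$ time in the rotate model.*

**Theorem 4.** *The following hold in both models, also for randomized algorithms with bounded error.*

*(a) With $O(n^{1/3})$ bits, BFS requires $\Omega(n\lg n)$ time on undirected trees of maximum degree three.*

*(b) With $O(\lg n)$ bits and for any $\lg n\le\ell\le n$, BFS requires $\Omega(n\ell)$ time on directed binary trees with $\Theta(n)$ vertices and depth $\Theta(\ell)$.*

The table compares these results with the general bounds given in [4] for $O(\lg n)$ bits. Its implicit rows refer to arrays.

| Problem | Model | Time in [4] | This paper |
|---|---|---|---|
| Undirected DFS | rotate | $O(m^2/n+m\ell)$ | $O(m+n)$ |
| Directed DFS | rotate | $O(m(n+\ell^2))$ | $O(m+n)$ |
| DFS | implicit | $O(m\lg m+n)$ | $O(m+n)$ |
| Undirected BFS | rotate | $O(m\ell+n\ell^2)$ | $O(m+n\lg n)$ |
| Undirected BFS | implicit | $O(m+n\ell^2)$ | $O(m+n\lg n)$ |
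| Directed BFS | rotate | $O(m\ell+n\ell^2)$ | $O(\min\{(m+n)\ell,\ n^2\lg^2n\})$ |
| Directed BFS | implicit | $O(m+n\ell^2)$ | $O(m+n\ell)$ |

### 1.5 Techniques

In our undirected DFS, a long list points only approximately at the current child, which frees some head positions for colors. A stack of constant-size items resolves the resulting ambiguity. The stack is itself stored in long lists that the search is not currently using. Our directed DFS needs no stack. It runs tests on the possible parents in alternation, so that only the failing tests have to be paid for.

Our undirected BFS stores a few recent levels. It treats the vertices of high and low degree separately, so that the information to be stored is always proportional to the room available for it.

Several ingredients come from earlier work.

- Encoding bits by order is the basic device of implicit data structures [14].
- Using the front of a list as a parent or child pointer, and testing a vertex by following these pointers, are from [4].
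- Dropping and restoring part of the DFS stack is due to Asano et al. [1]. Approximate stack entries appear in [8, 9], and encoding a parent relative to a child follows Hagerup [9].
- Munagala and Ranade [13] compute a BFS level from the two preceding levels. Barnes et al. [2] recompute omitted levels from stored ones.
- The lower bounds use the method of Borodin and Cook [3].

### 1.6 Consequences of our BFS and DFS results

Directed reachability can be decided in linear time with $O(\lg n)$ bits by rotations alone. Theorem 4 separates both models from the model of [5, 11], in which BFS takes linear time. It also shows that in-place BFS is harder than in-place DFS. On sparse directed graphs their worst-case complexities in the rotate model are $\Theta(n^2)$ and $\Theta(n)$, respectively.

## 2 DFS algorithms in the rotate model

We begin with two tools.

**Lemma 1.** *In both models, a list of length $d\ge K$ can store a* tag *in $\{0,\dots,K-1\}$ that is read in $O(K)$ time and written in $O(d)$ time.*

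*Proof.* The tag is the position of the largest of the first $K$ entries. To write it, rotate the maximum of the list to that position, or make one swap among the first $K$ entries. ∎

Writing a tag does not disturb a scan in progress. In the rotate model no node moves. In the implicit model $K$ will be constant, and a scan starts by copying the first $K$ entries.

We examine each circular list starting from its smallest entry. On returning from a child we no longer remember that entry, so we need another way to detect the end of the list.

**Lemma 2.** *Suppose the search descends only through entries called* open, *an examined entry is never open again, and examining a non-open entry does not change which entries are open. Given the last examined entry at each return, every entry can be examined exactly once with $O(1)$ openness tests per entry.*

*Proof.* Look ahead for the next open entry, for at most one lap. If there is one, it lies in the unexamined suffix, and we examine the entries up to it. Otherwise the lap reveals the smallest entry, and we finish the list without another descent. The second case occurs only once. ∎

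### 2.1 Proof of Theorem 1(a) for undirected graphs

Call $s$ and all vertices of degree at least three *branch vertices*. Each entry $e$ of a branch vertex starts a *corridor*, a path through non-branch vertices. The corridor either stops at a leaf or reaches a branch vertex, called the *end* of $e$. In the latter case $\bar e$ denotes the entry that leads back along it.

We run the search on the branch vertices, and "parent" and "child" refer to them. To examine $e$, report the non-branch vertices of its corridor, unless they were already reported from the other side. A one-bit tag at each vertex of degree two records this. Then discover the end of $e$ if it is white; such entries are the open ones. Each entry will be inspected $O(1)$ times, so all corridor walks cost $O(m+n)$ in total.

A branch vertex is *heavy* if its degree is at least $20$, and *light* otherwise.

**Heavy vertices.** An entry is a *peak* if it exceeds the nine entries on each side of it. The maximum is a peak, and distinct peaks are at cyclic distance at least ten. A head position has *code* $j\in\{0,\dots,8\}$ if the entry $9+j$ places after it is a peak.

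Each position has at most one code, readable in $O(1)$ time. Any code can be written in $O(\deg v)$ time. Among any ten consecutive positions, at least one has no code.

The nine codes represent a status in $\{\text{white},\text{black},\text{old}\}$ together with a *symbol* in $\{0,1,\text{blank}\}$. A heavy vertex without a code is *active*. Gray heavy vertices are active or old. Until we introduce phases below, all of them are active.

The *window* of an active vertex consists of its first eleven entries. Before descending through an entry, we rotate to the last uncoded position at or before it, which puts the entry in the window. These positions move only forward, so the rotations cost $O(\deg v)$ in all.

**Light vertices.** A light vertex $v$ has a tag in $\{0,\dots,\deg v-1\}$, where $0$ means white. If $s$ is light, its tag is kept in the workspace.

**Backtracking.** Let $e$ be an entry of $w$ with end $u\ne w$. We say that $u$ *claims* $e$ if

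- $u$ is active and $\bar e$ lies in its window, or
- $w$ is heavy and $u$ is light with tag $1$.

The *record* of $w$ has one bit for each claimed entry of $w$, in scanning order. The bit is $1$ exactly for the *parent entry*, the one by which $w$ was entered. The search uses a stack as follows, with a dummy parent entry for $s$.

1. *Discovering $w$.* If $w$ is heavy, push its symbol and make it active. If it is light, give it tag $2$. Then push its record.
2. *Descending from a light $w$ through entry $c$.* If the child is heavy, push the index of the parent entry and set the tag to $1$. If the child and the parent are both light, set the tag to $\deg w-\rho$. Here $\rho\ge1$ is the rank of the parent entry among the entries other than $c$ that have light ends.
3. *Returning to a light $w$.* If the child was heavy, pop the index of the parent entry. Otherwise inspect the record of $w$, which is on top of the stack. If it contains a $1$, it identifies the parent entry, and if not, the tag does. Reset the tag to $2$.
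4. *Finishing $w$.* Count the claimed entries and pop the record. If $w$ is heavy, read its parent entry from the record, pop and restore its symbol, and make it black. Return along the parent entry.

**Lemma 3.** *These rules backtrack correctly.*

*Proof.* If a light vertex has an entry with a heavy end, then $\rho\le\deg w-2$ in rule 2. Such a vertex therefore has tag $1$ exactly while its current child is heavy.

Consequently, whenever $w$ is the current vertex, all claims on its entries come from its proper ancestors. Their heads do not move while $w$ is gray, so a record is always read against the same claimed entries for which it was written. The parent entry is claimed whenever $w$ or its parent is heavy. Otherwise it is held in the workspace while $w$ is current, and rule 2 saves it during a descent.

Finally, after returning along a parent entry $e$, we find $\bar e$ in constant time. It lies in a window or in the list of a light vertex. ∎

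Apart from the cost of storing the stack, the search takes $O(m+n)$ time.

**Phases.** Let $h$ be the number of heavy vertices. If $h$ is below a suitable constant, the stack has constant size and we are done. Otherwise we will choose an integer $B=\Theta(h)$. A phase ends after $B$ discoveries or finishings of heavy vertices other than $s$, so there are $O(1)$ phases.

Suppose a phase ends by descending or returning through entry $e$ of vertex $x$. Let $v_1,\dots,v_g$ be the gray heavy vertices, from the root down. We remember $x$, $e$ and $g$, and rebuild the state without producing output.

1. Empty the stack and make all symbols blank. Whiten all light vertices and all gray heavy vertices.
2. Rerun the search from $s$ until $x$ has examined $e$. On discovering $v_i$ with $i\le g-B$, make $v_{i-1}$ old (if $i>1$), give the parent of $v_i$ tag $2$ if it is light, and empty the stack.
3. For each entry of a black heavy vertex whose end is white, run a separate search from that end, ignoring claims.

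**Lemma 4.** *Rebuilding takes $O(m+n)$ time and restores the gray path and the set of white vertices. The next phase needs none of the discarded information.*

*Proof.* Let $u$ be on the gray path. Let $Z$ be the set of black vertices when the original search last descended from $u$, or when it was interrupted at $u$. Every earlier entry of $u$, and every entry of a vertex of $Z$, ends in $Z$ or on the path from $s$ to $u$, if it has an end.

By induction along the gray path, the rerun makes excursions from $u$ only into $Z$, and then leaves $u$ by the original entry. The excursions discover only light vertices, because black heavy vertices kept their status. So step 2 recreates the gray path and otherwise visits only vertices that were black.

Consider a formerly black vertex that is still white after step 2, and take its nearest non-white ancestor in the original DFS tree. The rerun did not examine the entry leading down from that ancestor, so the ancestor is a black heavy vertex. Hence step 3 reaches the vertex. Step 3 visits only formerly black light vertices, since a black vertex has no white neighbor in a DFS. In particular, it needs no stack.

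If anything was discarded, $B+1$ vertices remain active. The highest of them cannot finish within $B$ events, so the next phase never backtracks past it. Each of the three steps takes linear time. ∎

**Storing the stack.** Stack items come from an alphabet of constant size. Put $\lambda=\max\{40,\lceil\lg n\rceil\}$, and keep the top of the stack in a buffer in the workspace. When the buffer reaches $2\lambda$ items, write the lower $\lambda$ of them out as a *page*. When it falls to $20$ items, reload the top page, if there is one. Thus the record of a light vertex can always be inspected in the buffer.

Pages are written into the symbols of heavy vertices. The writing pointer moves through the labels in increasing order, skips active vertices, and never moves back within a phase. A page includes the starting label of the page below it and occupies a fixed number $O(\lambda)$ of symbols. It is read by skipping blanks and active vertices. Activating a vertex and pushing its symbol count as one indivisible step, as do popping and restoring the symbol.

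**Lemma 5.** *For a suitable $B=\Theta(h)$, all pages of a phase fit and are read back correctly, in $O(m+n)$ total time.*

*Proof.* When a page is reloaded, every item pushed since it was written has been popped. So any vertex of the page that was activated in the meantime has had its symbol restored. A vertex skipped by the writer is still active or is blank. The page is therefore read correctly.

Pages occupy disjoint intervals of labels. Each is written once and read at most once, at cost $O(1+\deg v)$ for each $v$ in its interval. This gives the time bound.

To count pages, set aside the at most eleven bits due to the window of the deepest active vertex. Charge every other stack item to a heavy vertex $v$ for which it is one of the following:

- the symbol of $v$;
- the index pushed by a light parent of $v$, or one of the at most $19$ bits due to that parent's claims;
- one of the at most $11$ bits due to the window of the nearest active proper ancestor of $v$, in the position this window has while $v$ is gray.

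At most $32$ pushes in a phase are charged to any one vertex. In particular, no page is written before the last emptying of the stack in step 2. From then on, at most $2B+1$ vertices are ever active in the phase.

When a page is written, at least $\lambda/2$ items of the buffer have been pushed since the previous page operation. At least $\lambda/2-11\ge\lambda/5$ of them are charged. Hence $O(B/\lambda)$ pages are written. Including the skipped vertices, the writer passes at most $cB$ heavy vertices, for an absolute constant $c$. Take $B=\lfloor h/c\rfloor$. ∎

There are $O(1)$ phases of linear cost, which proves Theorem 1(a) for undirected graphs.

### 2.2 Proof of Theorem 1(a) for directed graphs

View each vertex $v$ as two *nodes* joined by an edge $v^-\to v^+$. The node $v^-$ owns the in-list, and $v^+$ owns the out-list. We report $v$ on visiting $v^+$. The root is $s^+$. We delete the edge $s^-\to s^+$ and treat $s^-$ as a special node that is never white.

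Every other node is of one of three kinds.

- A *fork* has out-degree at least two, and hence in-degree at most one.
- A *merge* has in-degree at least two, and hence out-degree one.
- A *passive* node has in-degree and out-degree at most one.

For a node $y$, let $f(y)$ be its first or only out-neighbor. A gray fork keeps its current child at the front of its list. Any other fork holds a one-bit tag, white or black.

A merge is a *post* if its in-degree is at least three, or if the first non-passive node after it is a fork. Merges store their colors as follows.

- A post of in-degree at least three stores its color in a tag.
- A post of in-degree two stores whether it is gray. When it is not gray, it has the color of the fork that follows it.
- Any other merge stores whether it is white.

Reading the color of a merge of in-degree two may require walking the passive path after it. This happens $O(1)$ times for each of its two in-edges.

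**Forward steps.** An entry of the current fork is *open* if the first non-passive node it leads to is white. If that node is a fork, it is not gray, so its tag is valid. We scan the list using Lemma 2.

To examine an entry, follow it through passive nodes and white merges, marking the merges as we go. If the walk reaches a fork, that fork is white and becomes current. Otherwise, repeat the walk for the same number of steps to blacken the posts on it, and continue at the current fork.

If the root is passive, we begin with one such walk. The search ends when the first fork is finished, or if no fork is reached. All forward steps take $O(m+n)$ time.

**Backtracking.** When any other fork finishes, blacken it and walk backwards through passive nodes. If we reach a fork, resume it. Otherwise we reach a post $z$. We blacken $z$ and look for the nearest fork or post before it on the gray path. If this is a post, we repeat the procedure there, and if it is a fork, we resume it.

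The *funnel* of $z$ consists of $z$ and the nodes that reach it by a path on which every node before $z$ is passive or a merge of in-degree two. It is an in-tree that contains no other post, and distinct funnels are disjoint. Its nodes other than $z$ have in-degree at most two. We can therefore tour it in linear time with $O(1)$ words, taking predecessors in order of their labels.

An edge $(u,y)$ entering the funnel comes from a fork or a post. Call $u$ a *candidate* if $f(u)=y$. Exactly one candidate is gray, and it is the node we want. Indeed, following $f$ from a gray node traces the gray path down to $z$, and this path enters the funnel once.

A post is tested for being gray in constant time. To test a fork $u$, follow its *trail*: move backwards along unique in-edges for as long as the predecessor points to the present node by $f$, and stop at a merge or at the root. The trail cannot cycle, since following $f$ from its nodes leads to the merge $z$. A merge at which it stops is a post.

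The fork $u$ is gray if and only if its trail reaches the root or a gray post. If $u$ is gray, its trail runs up the gray path. Conversely, $f$ leads from a gray node along the gray path.

The successful trail may be long, and we cannot afford to follow it each time. Instead we keep one surviving candidate and our position on its trail. When the tour finds another candidate, we advance the two tests alternately until one of them is decided. If that one is gray we stop, and otherwise the other survives. If the tour ends first, the survivor is the answer. The time is linear in the size of the funnel, the number of edges entering it, and the lengths of the *failing* trails.

**Lemma 6.** *The failing trails have total length $O(m+n)$.*

*Proof.* Let $y$ be a fork or passive node on a failing trail. Then $y$ is not gray. Consider the $f$-path from $y$ up to, but excluding, the next merge. Its nodes can be reached only through $y$. They are therefore all white while $y$ is white, and all black once $y$ is black.

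In neither period do their heads move. So in each period $y$ leads to one fixed edge into one fixed funnel. Each funnel is toured once, and hence $y$ lies on at most two failing trails. ∎

Backtracking thus takes $O(m+n)$ time. Both algorithms of this section scan every list from its smallest entry, so the statement about lex-DFS also follows. This completes the proof of Theorem 1(a).

## 3 DFS algorithms in the implicit model—proof of Theorem 1(b)

The simulation in [4] pays a logarithmic factor for each rotation of an array. We avoid this factor by using the stack discipline of DFS.

**Lemma 7.** *Suppose a traversal opens lists of total length $M$, each at most once. It scans them entry by entry, and makes $O(n)$ suspensions that are resumed in stack order. In the implicit model, it can keep the current entry of each open list in the first cell, in total time $O(M+n)$ for arrays and $O(M+n\lg n)$ for linked lists. Sorted lists are scanned in sorted order.*

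*Proof.* On opening a list, swap its minimum into cell $0$ and make each pair of cells $(2i-1,2i)$ ascending. This fixes the scanning order. When the scan is at cell $c$, we keep cells $0$ and $c$ swapped, and all pairs wholly before $c$ descending. Advancing takes constant time. A list of length $d$ can be returned to its scanning order at any moment in $O(d)$ time.

The pairs before the one containing $c$ descend, and those after it ascend. In an array, binary search therefore locates $c$ to within $O(1)$ cells. Among these, $c$ is the cell with the smallest entry. Thus $c$ can be recovered in $O(\lg d)$ time.

To avoid most of these searches, a suspension pushes the *frame* $(d,c)$, of $O(1+\lg d)$ bits, onto a cache. The cache has $\Theta(\lg n)$ bits, twice the largest possible frame size. A second bit string marks the frame boundaries, so pushes and pops take constant time. If a frame does not fit, we first erase the cache. A resumption that finds the cache empty is a *miss* and uses binary search.

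At an erasure, consider the new frame and all cached frames except the bottom one. They have $\Omega(\lg n)$ bits in total, and they belong to lists opened since the previous erasure. So there are $O(M/\lg n)$ erasures.

The first miss of a list costs $O(d)$. After it, the frame of that list is always at the bottom of the cache. Each further miss can therefore be charged to a different erasure, and all misses together cost $O(M)$.

For linked lists, let addresses have $w=O(\lg n)$ bits. Suppose a list with at least $w+1$ pairs is suspended beyond its first $w$ pairs. We then write the address of cell $c$ into the orientations of those $w$ pairs. On resumption, if pair $w+1$ is descending, the address is valid. Otherwise $c$ is among the first $O(w)$ cells and is found by looking for the minimum. Restoring the orientations takes $O(w)$ time. ∎

The directed algorithm uses only tags and the front entries of forks, so Lemma 7 applies to it directly.

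In the undirected algorithm, light vertices scan their entries in order of label. A heavy vertex uses its first ten cells for a tag with ten values, namely the nine codes and "active". It scans these ten entries first, in order of label, and the remaining entries by Lemma 7. Its current entry is then always among the first eleven, as the definition of a window requires.

A list is returned to its scanning order whenever its vertex is finished, made old or whitened. The cache is emptied together with the stack. The rest of Section 2.1 is unchanged, and Theorem 1(b) follows.

## 4 BFS algorithms

We use the Elias code [7], a prefix code that writes an integer $x\ge1$ in at most $2\lg x+1$ bits.

### 4.1 Undirected graphs—proof of Theorem 2

We may assume $\deg s\ge2$. If $s$ is a leaf, report it and search from its neighbor, omitting $s$. Components with at most two vertices are trivial.

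Fix the constants
$$\varepsilon=2^{-9},\qquad R=1/\varepsilon,\qquad Q=2R+4,\qquad D=2^{4Q+2}.$$
In this subsection a vertex is *heavy* if its degree is at least $D$, and *light* if its degree lies in $[2,D)$. Let $H_j$ and $\Lambda_j$ be the heavy and the light vertices of level $j$. By Lemma 1, a heavy vertex holds $4Q+2$ bits and a light vertex holds one.

The following form of the cycle lemma lets a scattered set of vertices serve as a sequential tape.

**Lemma 8.** *Let $U$ be a nonempty vertex set with a constant-time membership test. After $O(n)$ preprocessing, there is a fixed order of $U$ whose first $t$ elements can be listed in $O(tn/|U|)$ time, for every $t\le|U|$.*

*Proof.* Scan the labels cyclically, starting just after an index $i$ that minimizes $|U\cap[1,i]|-i|U|/n$. For every $x\le n$, the first $x$ labels include at least $x|U|/n$ members of $U$. ∎

**Lemma 9.** *The sets $H_j$ can be built by insertions, enumerated $O(1)$ times each without repetition, and erased, in total time $O(m+n\lg n)$, provided at most $Q$ of them exist at once.*

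*Proof.* Assume that there is a heavy vertex. Let $\delta$ be the least power of two such that at least $n/\delta$ heavy vertices have degree at most $\delta$. Testing one value of $\delta$ costs $O(n+\delta\cdot|\{v:\deg v>\delta\}|)$ if we stop once enough vertices are found. These costs sum to $O(m+n\lg n)$.

Flag $M=\lceil n/\delta\rceil$ such vertices as tape cells. By Lemmas 1 and 8, reading or writing the first $t$ cells takes $O(t\delta)$ time. Each existing set gets four bits at every heavy vertex: *member*, *covered*, *listed*, and a bit of its own tape. The two remaining bits are the cell flag and a flag saying that the vertex has been inserted into some set.

To insert $v$, make it a member. If $v$ has no covered heavy neighbor, call it a *leader*, append its label to the tape, and cover all its heavy neighbors.

Every member is a leader or shares a heavy neighbor with one, and the leaders of one level have disjoint heavy neighborhoods. We enumerate the set by reading the leaders and scanning the lists of their heavy neighbors. The listed bits suppress repetitions and are cleared by a second pass. Erasing is similar. A vertex is adjacent to at most three levels, so all this work, apart from tape access, takes $O(m)$ time.

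A heavy vertex is adjacent to at most three leaders, and any other vertex to fewer than $D$. The degrees of all leaders therefore sum to at most $Dn$, and at most $2Dn/\delta$ leaders have degree above $\delta/2$. By the choice of $\delta$, fewer than $2n/\delta$ have degree at most $\delta/2$. So there are $O(M)$ leaders, and tape access costs $O(M\delta\lg n)=O(n\lg n)$.

If the leaders of a level overflow the tape, we enumerate that set by testing all $n$ member bits. Such a level has $\Omega(M/\lg n)$ leaders, so there are $O(\lg n)$ such levels. ∎

**Computing the light vertices of a level.** Let $N$ be the number of light vertices. Call level $j$ *thin* if $|\Lambda_j|\le\varepsilon N$. Levels $-1$ and $0$ also count as thin and are kept in the workspace. Fewer than $R$ levels are not thin.

Suppose levels up to $j$ have been processed. Let $i\le j$ be the largest index such that levels $i-1$ and $i$ are both thin. Then $j-i\le2R$. The *sources* are the vertices of
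$$\Lambda_{i-1}\cup\Lambda_i\cup H_{i-1}\cup\dots\cup H_j.$$
A *light walk* is a walk whose vertices after the first are all light. Define two sets of light vertices:

- $A$ contains those reached by a light walk of length at most $j+1-t$ from a source of some level $t\ge i$;
- $A'$ contains those reached by a light walk of length at most $j-t$ from a source of some level $t\ge i-1$.

**Lemma 10.** $\Lambda_{j+1}=A\setminus A'$.

*Proof.* Vertices of $A$ have level at most $j+1$, and vertices of $A'$ have level at most $j$.

Let $v$ be light, with level in $[i-1,j+1]$. The part of a shortest path from $s$ to $v$ that starts at its last source is a light walk. It shows that $v\in A$ if the level is $j+1$, and that $v\in A'$ otherwise.

Finally, let $v\in A$ have level below $i-1$. Its walk passes through a vertex of $\Lambda_{i-1}$ with at most $j-i$ steps remaining. Hence $v\in A'$. ∎

These walks have bounded length and pass through vertices of bounded degree. So $A$ and $A'$ can be enumerated, with repetitions, using $O(1)$ words and $O(\deg x)$ time for each source $x$.

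**Storing thin levels.** Split the light vertices into two halves at the median label. At any moment the bits of one half form a tape, ordered by Lemma 8. The bits of the other half are *marks*, which are zero when not in use.

A thin level is stored as two pieces, one for each half. A piece with $x\le\varepsilon N/\lg n$ vertices is a list of labels. A larger piece is the Elias-coded sequence of gaps between the ranks of its vertices among all light vertices. By concavity, this takes at most $x(2\lg(N/x)+1)$ bits.

In both cases the piece occupies at most $N/20$ bits. It is read or written in $O(\tau x)$ time, where $\tau=(n/N)\lg n$, plus the time to pass over the pieces before it. For a gap-coded piece this holds because $n=O(\tau x)$. We store only the thin levels among $i-1,i,j,j+1$, so all pieces fit in either half. If $\varepsilon N<1$, the stored pieces are empty and no tape is needed.

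To enumerate $\Lambda_{j+1}$, treat the two halves in turn.

1. Move the stored pieces to the other half, zeroing the cells they leave.
2. In the present half, mark the vertices of $A$ and then unmark those of $A'$, keeping count of the marks.
3. If at most $\varepsilon N$ marks remain, store the marked set as a piece. Gaps are obtained by scanning all labels, and a list of labels is written during step 4.
4. Enumerate $A$ again, producing and unmarking each marked vertex.

The two new pieces are discarded if the level turns out not to be thin.

**The search.** Initially we report $s$, insert it into $H_0$ if it is heavy, and expand it. *Expanding* a vertex of level $t$ means reporting its neighbors of degree one and inserting its previously uninserted heavy neighbors into $H_{t+1}$.

For $j=0,1,\dots$, we enumerate $\Lambda_{j+1}\cup H_{j+1}$ twice. The first enumeration reports these vertices, and the second expands them. We stop when the set is empty. By Lemma 10, the output is a BFS order.

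Only the heavy sets $H_{i-1},\dots,H_{j+2}$ are needed at one time, and there are at most $Q$ of them. Each level is stored and used for $O(R)=O(1)$ values of $j$. Beyond the cost in Lemma 9, the total time is therefore $O(m+n+\tau N)=O(m+n\lg n)$. This proves Theorem 2.

### 4.2 Directed graphs—proof of Theorem 3

For $v\ne s$, let $g(v)$ be the first entry of its in-list, if there is one. The vertices whose $g$-paths reach $s$ form a tree, in which the depth of a vertex is at least its distance from $s$. Other vertices have infinite depth. As in [4], we maintain that at the start of round $j$, depth equals distance for all vertices at distance at most $j$.

Round $j$ traverses the tree down to depth $j$, and reports and *expands* each vertex $u$ of that depth. To expand $u$, test for each out-neighbor $v$ whether its depth is at most $j+1$, by following $g$. If it is not, set $g(v)=u$. This preserves the invariant and does not change the part of the tree being traversed. We stop when a round reports nothing.

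**The bound $O((m+n)\ell)$ in the rotate model.** The children of $x$ are its out-neighbors $v$ with $g(v)=x$, and we return from a child by following $g$. At the start of a round, give every out-list of length at least two the tag white. While we are below a vertex, its head points to the current child. Afterwards it gets the tag black.

Call an entry open if it leads, through tree vertices of out-degree one, to a white tree vertex of out-degree at least two and depth less than $j$. Other entries are handled while our place in the list stays in the workspace. By Lemma 2, a traversal takes $O(m+n)$ time. Each edge causes one depth test, of cost $O(\ell)$. The total time is $O((m+n)\ell)$.

**Proof of Theorem 3(a).** We make two changes.

First, a vertex of in-degree at least three records, in the order of its second and third in-entries, whether an expansion has reached it. We set its parent the first time this happens. Only $O(n)$ edges now need depth tests, and these cost $O(n\ell)$.

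Second, the children of $u$ never change after $u$ is expanded, so we then move them to the front of its out-list. Later traversals apply Lemma 7 to this prefix. Its length $d$ is counted on opening. After a miss it is recovered in $O(1+\lg d)$ time by doubling search with the test $g(v)=u$.

The prefixes have total length at most $n$. A traversal thus takes $O(n)$ time with arrays and $O(n\lg n)$ time with linked lists, which proves (a).

**The bound $O(n^2\lg^2n)$ in the rotate model.** Let $d_v$ be the larger of the in-degree and the out-degree of $v$. Let $K$ be the least power of two for which $k=|\{v:d_v\ge K\}|$ satisfies $kK\ge128n$. If there is none, then $m=O(n\lg n)$ and the previous bound suffices. Otherwise minimality gives
$$kK=O(n),\qquad \sum_v\min\{d_v,K\}=O(n\lg n).\tag{1}$$

Call these $k$ vertices and $s$ *stations*. Testing whether $v$ is a station takes $O(1+\min\{d_v,K\})$ time. Stations have no parent pointers. The *region* of a station $u$ is the tree of vertices whose $g$-paths meet $u$ as their first station. Depth in a region is counted starting from the distance of $u$.

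A station has one of four statuses. It is *white* until an expansion reaches it, and *new* for the rest of that round. It is then *active* up to and including the first round in which its region reports nothing. After that it is *old*. The *age* of an active station in round $j$ is $j$ minus its distance from $s$.

Regions are disjoint, so in every round the ages sum to at most $n$. There are at most $2n$ pairs consisting of a round and a station active in it.

The status and age of $s$ are kept in the workspace. Each of the $k$ vertices has a tag with $K$ values in a list of length at least $K$. The tag holds the status, the age modulo $K/64$, and two bits of each of two tapes.

For each active station in order of label, one tape holds the Elias code of $q+1$, where $q$ is the quotient of its age by $K/64$. This takes at most $k+128n/K\le2k$ bits, so it fits. At the end of a round the updated codes are written on the other tape. By (1), any age can be read in $O(n\lg n)$ time.

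A round traverses the region of each active station down to its age, holding the position in the station's own list in the workspace. An expansion makes white stations new. A non-station $v$ has depth at most $j+1$ exactly when its $g$-path first meets an old station, or first meets an active station $u$ within $\operatorname{age}(u)+1$ steps. By (1) this is tested in $O(n\lg n)$ time, since a walk that takes longer is in a cycle. The invariant is maintained as before.

The costs are as follows.

- The $O(n\lg n)$ edges into non-stations cost $O(n\lg n)$ each.
- The at most $nk$ edges into the $k$ vertices cost $O(K)$ each, which is $O(n^2)$ in total.
- Each pair of a round and an active station costs $O(n\lg n)$, for scanning its list, reading its age and writing $O(\lg n)$ tags.
- The remaining work takes $O(n\lg n)$ time per round, by (1). Here a traversal checks $g(v)=x$ before it checks whether $v$ is a station.

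The total is $O(n^2\lg^2n)$, which completes the proof of Theorem 3.

## 5 Lower bounds for BFS

Let $k$ be a power of two, and take a complete binary tree with root $s$ and $k$ leaves. Attach to each leaf a path of $L$ *inner* vertices followed by one end vertex. The inner vertices receive the labels $1,\dots,kL$ in uniformly random order. All other vertices are *fixed* and have predetermined labels. In the directed version, all edges point away from $s$.

The lists are initially sorted and are stored in order of vertex label. The addresses therefore do not depend on the random labeling. *Row* $j$ consists of the $j$th inner vertices of the $k$ paths. It is a BFS level, so it must be output consecutively.

We allow arbitrary computation on a state of $S\ge\lg n$ bits. Each access to the representation of a vertex is a *probe*, and we let it reveal all neighbors of that vertex.

We show that a deterministic algorithm errs or is slow on all but an $o(1)$ fraction of the labelings. The randomized bounds follow by fixing the random choices and adding a clock of $O(\lg n)$ bits to the state.

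### 5.1 Proof of Theorem 4(a)

Take $L=k$, so that $n=\Theta(k^2)$. Put $t=S=O(n^{1/3})$ and $r=\lceil42S/\lg n\rceil$. Count each output as a probe of the vertex that is output, and cut the computation into blocks of $t$ probes.

The lists may hold much information, but one block sees little of it, because each list has at most six arrangements. Fix the state at the start of a block and the arrangement found by each of its probes. The block is then an adaptive strategy that asks only for neighbors. There are at most $2^S6^t$ such strategies.

Fix one strategy and a row $j$ with $t<j\le L-t$. Call a probe *fresh* if it asks about an inner label not yet seen in the block. Even given the positions of all labels seen so far, a fresh label is uniform over at least $k^2-3t$ positions. It lies within $t$ rows of row $j$ with probability at most
$$p=\frac{(2t+1)k}{k^2-3t}=O(n^{-1/6}).$$

Every inner vertex seen in the block is within $t$ steps, along its own path, of a fresh probe or of a fixed vertex. Row $j$ is more than $t$ steps from every fixed vertex, and its vertices lie on different paths. So probing $r$ of them requires $r$ fresh probes within $t$ rows of row $j$. For large $n$, this has probability at most
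$$\binom tr p^r\le\Big(\frac{etp}{r}\Big)^r\le n^{-r/7}\le2^{-6S}.$$

There are at most $2^S6^tL\le2^{5S}$ choices of a strategy and a row. With probability at least $1-2^{-S}$, therefore, no block outputs $r$ vertices of any of these rows.

Since $t<k$, the output of one block of a correct computation meets at most two rows. There are thus at least $(L-2t)k/(2r)$ blocks, and the time is $\Omega(nt/r)=\Omega(n\lg n)$. ∎

### 5.2 Proof of Theorem 4(b)

Take $L=\ell$, and let $k$ be the least power of two that is at least $Cn/L$. The tree has $\Theta(n)$ vertices and depth $\Theta(\ell)$. Since $k\lg L\ge C\lg n$, we can choose the constant $C$ so that $k\lg L\ge12S$ for large $n$.

Only $k-1$ lists have more than one entry, and each of them has two. The workspace and the lists together thus have at most $2^{S+k}$ configurations.

Fix a configuration and a row $j$ with $L/4<j\le3L/4$. Run the algorithm from this configuration until it has output $k$ labels, allowing at most $kL/32$ probes. We bound the probability that these labels form row $j$.

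Condition on the answers to the probes, which determine the output, and on the set of labels on each path. At most $kL/16$ path edges have been revealed, so at least $k/2$ paths have at most $L/8$ revealed edges.

On such a path, the revealed edges join the vertices into fragments. The two fragments containing fixed vertices do not reach row $j$. There are at least $7L/8$ other fragments. Every order of these is consistent with the conditioning, so their order is uniform, independently for different paths.

For success, each of these paths must contain exactly one output label, and that label must lie in row $j$. Given the order of the other fragments, at most one of the at least $7L/8$ places for its fragment puts it there. The probability of success is therefore at most $(2/L)^{k/2}$.

For $L\ge64$, the union bound over all configurations and rows gives
$$2^{S+k}L\,(2/L)^{k/2}=2^SL\,(8/L)^{k/2}\le2^SL^{1-k/4}\le2^{-S}.$$

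Apply this to the configuration just after row $j-1$ has been output. With probability at least $1-2^{-S}$, a correct computation spends more than $kL/32$ probes on each of $\Omega(L)$ rows. The time is $\Omega(kL^2)=\Omega(n\ell)$. ∎

## 6 Concluding remarks

Reordering adjacency lists is enough for linear-time DFS. For BFS the restriction has a provable cost, which is $\Theta(n\lg n)$ time on sparse undirected graphs and $\Theta(n^2)$ time on sparse directed graphs in the worst case. We have not optimized constants, and those in Theorem 2 are very large.

Three questions remain open.

1. Can directed BFS be done in $O(m+n\ell)$ time in the rotate model at every density? As a function of $n$ alone, our bound is within a factor of $O(\lg^2n)$ of optimal.
2. Are the logarithmic factors for linked lists in Theorems 1(b) and 3(a) necessary?
3. Can lex-DFS be done in linear time for an arbitrary input order? Our algorithms change that order when they initialize their tags, so they do not supersede the implicit-model lex-DFS algorithm of [4] on unsorted lists.
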